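# A sharp finite form of the Olshanski–Vershik theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski and Vershik determined which sequences of orbital measures on $n\times n$ Hermitian matrices converge weakly to ergodic measures on infinite matrices. We prove a non-asymptotic version with no hypothesis on the spectrum. The $k\times k$ corner of every orbital measure is within $Ck^2/n$, in total variation, of the corner of an ergodic measure. The rate is optimal, even if mixtures of ergodic measures are allowed. The result holds over $\mathbb R$, $\mathbb C$ and $\mathbb H$, and for tuples of non-commuting matrices under simultaneous conjugation.

## 1. Introduction

### 1.1. Known results

Let $M_n$ be the law of $U^*B^{(n)}U$, where $B^{(n)}$ is an $n\times n$ Hermitian matrix and $U$ is Haar distributed. The main theorem of Olshanski and Vershik [OV, Theorem 4.1] says that $M_n$ converges weakly if and only if the following all converge:

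- the ordered positive and negative eigenvalues of $B^{(n)}/n$;
- $\operatorname{tr}B^{(n)}/n$;
- $\operatorname{tr}(B^{(n)})^2/n^2$.

The limits are exactly the ergodic $U(\infty)$-invariant measures, which were also classified by Pickrell [Pi]. Their $k\times k$ corners are the laws of

$$\gamma_1I+\sqrt{\gamma_2}\,Z+\sum_i x_i(g_ig_i^*-I),\qquad \gamma_2\ge0,\quad \sum_i x_i^2<\infty. \tag{1}$$

Here $Z$ is a matrix from the Gaussian ensemble and the $g_i$ are standard Gaussian vectors, all independent. Every invariant probability measure is a mixture of these laws [BO].

Assiotis and Najnudel [AN] extended these statements to all Dyson indices $\beta$. In particular they hold for real and quaternionic matrices. Brennecken and Rösler [BR] treated Bessel functions of types A and B. The real classification also follows from Kallenberg's work on rotatable arrays [Ka]. These theorems are qualitative: they concern weak limits of corners of fixed size.

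Quantitative results are known in two special regimes.

- **Low rank.** A $p\times k$ block of a Haar orthogonal matrix is asymptotically Gaussian in total variation when $pk=o(n)$, and this is sharp. See Jiang and Ma [JM], following [DF2, DEL, Ji]. This covers matrices that differ from a scalar matrix in rank $o(n/k)$.
- **Flat spectrum.** For traceless $B$, Meckes and Meckes [MM] bound the Wasserstein distance from the normalized $k\times k$ corner to the GUE by $18k^2\sqrt n\,\|B\|_{\rm op}^2/\|B\|_{\rm HS}^2$. This bound is small only if $k=o(n^{1/4})$ and the stable rank of $B$ is much larger than $\sqrt n$.

To my knowledge, no total variation rate valid for all orbits was known, even for $k=1$.

### 1.2. Notation

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, let $\beta=\dim_{\mathbb R}\mathbb F$, and let $\mathbb F_0$ be the centre of $\mathbb F$. We write $U(n)$ for the unitary group over $\mathbb F$.

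Over $\mathbb H$, $\operatorname{tr}$ means the real part of the sum of the diagonal entries. Thus $\operatorname{tr}$ is always cyclic and $\mathbb F_0$-linear. The determinant of a positive matrix is the product of its eigenvalues. We put $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^*B$, and write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm.

A *Gaussian matrix* has independent real coordinates with law $N(0,1/\beta)$. We put $d_{\rm TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

Fix $d\ge1$ and signs $\epsilon_1,\dots,\epsilon_d$. For $n\le\infty$, let $\mathcal H_n$ be the space of tuples $B=(B_1,\dots,B_d)$ of $n\times n$ matrices with $B_j^*=\epsilon_jB_j$. Arbitrary matrices are covered by splitting them into Hermitian and skew-Hermitian parts. The setting of [OV] is $\mathbb F=\mathbb C$, $d=1$, $\epsilon_1=1$.

Let $\pi_k$ take upper left $k\times k$ corners. For $B\in\mathcal H_n$, the *orbital measure* $M_B$ is the law of $(U^*B_jU)_j$.

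For $a\in\mathbb F_0^d$ with $\bar a_j=\epsilon_ja_j$, let $\mathsf E_{B,a}$ be the law on $\mathcal H_\infty$ of

$$\Big(a_jI+\frac1n\,\Gamma^*(B_j-a_jI)\Gamma\Big)_{j\le d},$$

where $\Gamma$ is an $n\times\infty$ Gaussian matrix. This law is $U(\infty)$-invariant. It is ergodic by the Hewitt–Savage law applied to the columns of $\Gamma$. For one Hermitian matrix with eigenvalues $\lambda_i$, it is the measure (1) with

$$\gamma_1=\operatorname{tr}B/n,\qquad\gamma_2=0,\qquad x_i=(\lambda_i-a)/n.$$

### 1.3. New results

**Theorem A.** *There is a constant $C_d$, depending only on $d$, with the following property. For all $1\le k\le n$ and every $B\in\mathcal H_n$ there is an $a$ such that*

$$d_{\rm TV}(\pi_kM_B,\ \pi_k\mathsf E_{B,a})\le C_d\,\frac{k^2}{n}. \tag{2}$$

*Moreover, with $m_j=\operatorname{tr}B_j/n$,*

$$|a_j-m_j|\le C_d\sqrt k\;|B_j-m_jI|/n. \tag{3}$$

**Theorem B.** *Let $d=1$ and $\epsilon_1=1$. There are absolute constants $c,C>0$ with the following property. For all $n\ge4$ and $2\le k\le n$ there is a $B\in\mathcal H_n$ such that every $U(\infty)$-invariant probability measure $M$ on $\mathcal H_\infty$ satisfies*

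$$d_{\rm TV}(\pi_kM_B,\pi_kM)\ge\max\Big\{c\min\Big(1,\frac{k^2}n\Big),\ 1-C\frac{n^2}{k^4}\Big\}.$$

Together these give a sharp finite de Finetti theorem, in the sense of [DF1, DF2], for invariant random matrices.

**Corollary C.** *Let $D(n,k)=\sup_\mu\inf_M d_{\rm TV}(\pi_k\mu,\pi_kM)$. Here $\mu$ ranges over the $U(n)$-invariant laws on $n\times n$ Hermitian matrices, and $M$ over the $U(\infty)$-invariant laws on infinite ones. For $n\ge 4$ and $2\le k\le n$,*

$$D(n,k)\asymp\min(1,k^2/n).$$

*Moreover $D(n,k)\to1$ when $k^2/n\to\infty$. The upper bound also holds for tuples.*

Section 7 recovers the convergence criterion of [OV] from Theorem A, for any $d$. It also gives a uniform rate in the Curry–Schoenberg theorem on B-splines. We make no claim for Dyson indices other than $1,2,4$.

The choice of $a$ matters. For $B=I$, the choice $a=0$ gives distance $1$. For a rank one projection and $k=2$, the choice $a=\operatorname{tr}B/n$ gives distance $1$, because one corner is singular and the other is almost surely invertible.

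### 1.4. Method

Let $G$ be an $n\times k$ Gaussian matrix, and put

$$S=G^*G/n,\qquad V=GS^{-1/2}/\sqrt n .$$

Then $V$ is distributed as the first $k$ columns of a Haar matrix and is independent of $S$. Put

$$X=\big(V^*(B_j-a_jI)V\big)_{j\le d}.$$

The left side of (2) is the distance between the laws of $X$ and $S^{1/2}XS^{1/2}$.

We choose $a$ by a variational principle. We then lift the congruence action on $X$ to vector fields on Gaussian space, with bounds independent of $B$. Two integrations by parts finish the proof.

The variational principle is modelled on Student-type M-estimators of location and scatter [KT]. Lifting vector fields and integrating by parts is the basic device of Malliavin calculus. Section 5 uses the Stein–Haff identity [Ha]. Section 6 uses the unbiasedness of the likelihood ratio test for a covariance matrix [SN]. We reprove both. Comparison with a nearby congruent copy also appears in [GBS], for one particular complex symmetric ensemble.

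In Sections 2–5, the constants in $\lesssim$ depend only on $d$, and

$$r=(2d+300)k .$$

We assume $n\ge\max(k^2,8dr)$. Otherwise Theorem A is trivial, with $a_j=m_j$ and $C_d$ large.

## 2. Choice of the centre

Call $B$ *generic* if $z_0I+\sum_l z_lB_l$ has rank greater than $dr$ for every nonzero $z\in\mathbb F_0^{d+1}$.

Generic tuples are dense. To see this, fix $z$ with $(z_1,\dots,z_d)\ne0$. The real-linear map $B\mapsto\sum z_lB_l$ has rank at least $\beta n(n-1)/2$. The matrices of rank at most $dr$ form a semialgebraic set of dimension at most $2\beta drn$. So the tuples that fail for this $z$ have codimension at least

$$\beta n(n-1)/2-2\beta drn>2(d+1).$$

Their union over $z$ is therefore semialgebraic of positive codimension.

It suffices to prove Theorem A for generic $B$. Indeed, along a generic sequence tending to any given $B$, the centres are bounded by (3), so a subsequence of them converges. Both laws in (2) then converge weakly, and $d_{\rm TV}$ is lower semicontinuous under weak convergence.

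**Lemma 1.** *Let $B$ be generic. There are $c\in\mathbb F_0^d$ and $A\in GL_d(\mathbb F_0)$ such that the matrices*

$$\Lambda_j=\sum_lA_{jl}(B_l-c_lI),\qquad \Delta=\Big(I+\sum_j\Lambda_j\Lambda_j^*\Big)^{-1},\qquad J=I-\Delta$$

*satisfy*

$$\operatorname{tr}(\Lambda_j^*\Delta\Lambda_l)=r\delta_{jl},\qquad\operatorname{tr}(\Delta\Lambda_j)=0,\qquad\operatorname{tr}J=dr. \tag{4}$$

*Proof.* For $(A,b)\in GL_d(\mathbb F_0)\times\mathbb F_0^d$ put $\Lambda_j=\sum_lA_{jl}B_l+b_jI$ and

$$\Psi(A,b)=\log\det\Big(I+\sum_j\Lambda_j\Lambda_j^*\Big)-2r\log|\det A|.$$

By genericity and compactness, there is an $\eta>0$ such that the $(dr+1)$-st singular value of $z_0I+\sum z_lB_l$ is at least $\eta|z|$ for all $z$. If $\rho$ is the Euclidean norm of $(A,b)$, it follows that

$$\Psi\ge(dr+1)\log(1+\eta^2\rho^2/d)-2dr\log\rho .$$

So $\Psi\to\infty$ as $\rho\to\infty$. Also $\Psi\ge-2r\log|\det A|$, so $\Psi\to\infty$ as $\det A\to0$. Hence $\Psi$ has a minimizer. We put $c=-A^{-1}b$ there.

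For $z\in\mathbb F_0$, the derivative of $\Psi$ along $\Lambda_j\mapsto\Lambda_j+tz\Lambda_l$ is

$$2\operatorname{Re}\big(z[\operatorname{tr}(\Lambda_j^*\Delta\Lambda_l)-r\delta_{jl}]\big).$$

Its derivative along $\Lambda_j\mapsto\Lambda_j+tzI$ is $2\operatorname{Re}(z\operatorname{tr}(\Lambda_j^*\Delta))$. Both vanish at the minimizer, which gives the first two identities. The third follows from $J=\Delta\sum_j\Lambda_j\Lambda_j^*$. ∎

Define

$$a_j=(c_j+\epsilon_j\bar c_j)/2 .$$

Since $A$ is invertible, (4) gives $\operatorname{tr}(\Delta(B_j-c_jI))=0$. Equivalently,

$$(n-dr)(c_j-m_j)=-\operatorname{tr}\big(J(B_j-m_jI)\big).$$

We have $|J|^2\le\operatorname{tr}J=dr$. Also $|a_j-m_j|\le|c_j-m_j|$, because $\bar m_j=\epsilon_jm_j$. This proves (3).

Let $\Lambda=(\Lambda_1\ \cdots\ \Lambda_d)$, an $n\times dn$ matrix. From $\Delta^{1/2}\Lambda\Lambda^*\Delta^{1/2}=J\le I$ and (4),

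$$\|\Delta^{1/2}\Lambda\|\le1,\qquad|\Delta^{1/2}\Lambda_j|^2=r. \tag{5}$$

Let $\mathcal W$ consist of the matrices $J$, $\Delta\Lambda_j$, $\Lambda_j^*\Delta$ and $\Lambda_j^*\Delta\Lambda_l$. This family is closed under adjoints. By (4) and (5),

$$\|W\|\le1,\qquad|W|^2\le dr,\qquad|\operatorname{tr}W|\le dr\qquad(W\in\mathcal W). \tag{6}$$

All later estimates depend on $B$ only through (4)–(6). This is why they are uniform.

## 3. Lifting the congruence action

Let $\hat G=\operatorname{diag}(G,\dots,G)$, a $dn\times dk$ matrix. Define the following functions of $G$, the last two where $P$ is invertible:

$$P=\tfrac1r\hat G^*\Lambda^*\Delta\Lambda\hat G,\qquad Q=\tfrac1r\hat G^*\Lambda^*\Delta G,$$

$$N=JG+\Delta\Lambda\hat GP^{-1}Q,\qquad R=\tfrac1nG^*N=\tfrac1n\big(G^*JG+rQ^*P^{-1}Q\big).$$

Then $R\ge0$. Also $\hat G^*\Lambda^*N=\hat G^*\Lambda^*JG+rQ=\hat G^*\Lambda^*G$. Therefore

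$$G^*\Lambda_j^*(G-N)=0\quad(j\le d),\qquad G^*(G-N)=n(S-R). \tag{7}$$

Put

$$\varrho=\operatorname{tr}\big((S-I)^2\big)+\operatorname{tr}R+\frac kn\operatorname{tr}P^{-1},\qquad\mathcal O=\{G:\ P>0,\ \varrho<1/16\}.$$

On the open set $\mathcal O$ we have $\|S-I\|\le1/4$ and $S-R\ge I/2$. There we define

$$L=GS^{-1/2}-(G-N)(S-R)^{-1}S^{1/2}=(N-GS^{-1}R)(S-R)^{-1}S^{1/2}. \tag{8}$$

For a constant Hermitian $k\times k$ matrix $H$, consider the vector field

$$\xi_H=LHS^{1/2}\qquad\text{on }\mathcal O.$$

**Lemma 2.** *The derivative of $X_j$ along $\xi_H$ is $HX_j+X_jH$.*

*Proof.* By (7), $G^*L=0$. So $S$ has zero derivative along $\xi_H$. The derivative of $V$ is then $\dot V=LH/\sqrt n$, and $V^*\dot V=0$.

By (8), $\dot V-VH$ is $G-N$ multiplied on the right by a $k\times k$ matrix. Hence (7) gives $V^*\Lambda_j^*(\dot V-VH)=0$ for all $j$. Since $A$ is invertible,

$$V^*(B_j-c_jI)^*(\dot V-VH)=0\qquad(j\le d).$$

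That is, $V^*B_j^*\dot V=(V^*B_j^*V-\bar c_jI)H$. Taking the adjoint of this identity, and multiplying it by $\epsilon_j$, give respectively

$$\dot V^*B_jV=H(V^*B_jV-c_jI),\qquad V^*B_j\dot V=(V^*B_jV-\epsilon_j\bar c_jI)H.$$

Their sum is $HX_j+X_jH$. ∎

Fix a smooth function $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/64]$ and $0$ on $[1/32,\infty)$. Put $\chi=\varphi(\varrho)$ on $\mathcal O$ and $\chi=0$ elsewhere.

The set $\{P>0,\ \varrho\le1/32\}$ is compact, because $S$ and $P^{-1}$ are bounded on it. So $\chi\in C_c^\infty(\mathcal O)$. Also $\chi(Gu)=\chi(G)$ for $u\in U(k)$.

## 4. Estimates

### 4.1. Moments

Put

$$\Theta=1+\|P^{-1}\|+\sqrt{n/k}\,\|S-I\|+\sum_{W\in\mathcal W}\Big(\frac{\|G^*WG\|}k+\frac{\|WG\|}{\sqrt k}\Big).$$

**Lemma 3.** *We have $\mathbb E\,\Theta^{140}\lesssim1$ and $\mathbb E\|S^{-1}\|\lesssim1$.*

*Proof.* For any $n\times n$ matrix $W$ we have $\mathbb E\,G^*WG=(\operatorname{tr}W)I$. For unit vectors $x,y\in\mathbb F^k$, the real quadratic form $G\mapsto\langle Gy,WGx\rangle$ has operator norm at most $\|W\|$ and Hilbert–Schmidt norm at most $\sqrt\beta|W|$.

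By Bernstein's inequality for Gaussian quadratic forms, its deviation from the mean exceeds $C(\sqrt u|W|+u\|W\|)$ with probability at most $2e^{-u}$. Take a union bound over $x,y$ in a $1/4$-net of size at most $9^{\beta k}$. For each fixed $p$ this gives

$$\big(\mathbb E\|G^*WG-(\operatorname{tr}W)I\|^p\big)^{1/p}\le C_p(\sqrt k\,|W|+k\|W\|).$$

Apply this to $I$, and to $W$ and $W^*W$ for $W\in\mathcal W$. By (6), every term of $\Theta$ except $\|P^{-1}\|$ has bounded moments of each fixed order. So does $\|P\|$.

Now let $x\in\mathbb F^{dk}$ be a unit vector. Then $r\,x^*Px=|\Delta^{1/2}\Lambda\hat Gx|^2$. By (5), the real-linear map $G\mapsto\Delta^{1/2}\Lambda\hat Gx$ is a contraction. By (4), $\mathbb EP=I$. Hence

$$\beta r\,x^*Px=\sum_is_i\zeta_i^2,\qquad0\le s_i\le1,\qquad\sum_is_i=\beta r,$$

with independent real standard Gaussians $\zeta_i$. By concavity of the logarithm,

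$$\mathbb E\,e^{-t\sum s_i\zeta_i^2}=\prod_i(1+2ts_i)^{-1/2}\le(1+2t)^{-\beta r/2}.$$

Markov's inequality with $t=1/(2\varepsilon)$ gives $\mathbb P(x^*Px\le\varepsilon)\le(e\varepsilon)^{\beta r/2}$.

Let $0<\varepsilon<1$, and fix an $\varepsilon$-net of the unit sphere of size at most $(3/\varepsilon)^{\beta dk}$. If $\lambda_{\min}(P)\le\varepsilon$ and $\|P\|\le1/\varepsilon$, then $x^*Px\le4\varepsilon$ at some point of the net. The probability of this is at most

$$(3/\varepsilon)^{\beta dk}(4e\varepsilon)^{\beta r/2}=(C\varepsilon^{150})^{\beta k},$$

where $C$ depends only on $d$. Being a probability, it is therefore at most $C\varepsilon^{150}$. Also $\mathbb P(\|P\|>1/\varepsilon)\lesssim\varepsilon^{150}$. Thus $\mathbb E\|P^{-1}\|^{140}\lesssim1$.

The same argument applies to $S$, since $\mathbb P(x^*Sx\le\varepsilon)\le(e\varepsilon)^{\beta n/2}$ and $n\ge r$. ∎

From the definitions, $0\le\varrho\lesssim(k^2/n)\Theta^3$ almost surely. Markov's inequality gives

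$$\mathbb E(1-\chi)\lesssim k^2/n. \tag{9}$$

### 4.2. Derivatives

Let $e,e_1,e_2$ range over the standard real orthonormal basis of $\mathbb F^{n\times k}$. For a smooth matrix-valued function $u$ of $G$ and $i=0,1,2$, define pointwise

$$|D^iu|^2=\sum_{e_1,\dots,e_i}|\partial_{e_1}\cdots\partial_{e_i}u|^2,\qquad[u]_i^2=\sup_{|x|=1}\sum_{e_1,\dots,e_i}|(\partial_{e_1}\cdots\partial_{e_i}u)x|^2 .$$

Put $[u]=[u]_0+[u]_1+[u]_2$. For a block matrix, $[u]$ is at most the sum of the corresponding quantities for its blocks.

**Lemma 4.** *The following hold pointwise.*

1. $[uv]\le2[u][v]$.
2. *If $\|u^{-1}\|\le\mu$, then $[u^{-1}]\le\mu+\mu^2[u]+2\mu^3[u]^2$.*
3. *If $u$ is Hermitian-valued and $\|u\|\le1/4$, then $[(I+u)^{1/2}]\lesssim(1+[u])^2$.*
4. *If $u$ is $p\times p$, then $[\operatorname{tr}u]\le p[u]$.*
5. *If $v$ is Hermitian-valued and $H$ is constant, then $|D^i(uHv)|\le2[u][v]|H|$ for $i\le2$.*

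*Proof.* Suppose two families of matrices satisfy $\sum_s|u_sx|^2\le\alpha^2|x|^2$ and $\sum_t|v_tx|^2\le\gamma^2|x|^2$ for all $x$. Then $\sum_{s,t}|u_sv_tx|^2\le\alpha^2\gamma^2|x|^2$. Together with the Leibniz rule and $\partial(u^{-1})=-u^{-1}(\partial u)u^{-1}$, this proves parts 1 and 2.

For $\|u\|\le1/4$ it also gives $[u^p]\lesssim p^24^{-p}(1+[u])^2$ for all $p\ge1$. Summing the binomial series proves part 3. Part 4 follows by taking $x$ to be each coordinate vector in turn.

If the $v_t$ are Hermitian, then

$$\sum_{s,t}|u_sHv_t|^2\le\alpha^2\sum_t|Hv_t|^2=\alpha^2\sum_t|v_tH^*|^2\le\alpha^2\gamma^2|H|^2 .$$

With the Leibniz rule, this proves part 5. ∎

**Lemma 5.** *On $\mathcal O$, for $i=0,1,2$,*

$$|D^i\xi_H|+|D^i(\chi\xi_H)|\lesssim\sqrt k\;\Theta^{35}|H|.$$

*Proof.* For $x\in\mathbb F^k$, $y\in\mathbb F^n$ and any matrix $W$ with $n$ columns,

$$\sum_e|Wex|^2=\beta|W|^2|x|^2,\qquad\sum_e|e^*y|^2=\beta k|y|^2 .$$

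So for a constant $n\times n$ matrix $W$,

$$[WG]=\|WG\|+\sqrt\beta\,|W|,$$

$$[G^*WG]_1\le\sqrt{\beta k}\,(\|WG\|+\|W^*G\|),\qquad[G^*WG]_2\le2\beta\sqrt k\,|W|.$$

For $W\in\mathcal W$, (6) now gives $[WG]\lesssim\sqrt k\,\Theta$ and $[G^*WG]\lesssim k\Theta$. By Lemma 4,

$$[P],[Q],[Q^*]\lesssim\Theta,\qquad[P^{-1}]\lesssim\Theta^5,\qquad[N]\lesssim\sqrt k\,\Theta^7,\qquad[R]\lesssim\frac kn\Theta^7 .$$

Next take $W=I$. On $\mathcal O$ we have $\|S-I\|\le1/4$, hence $\|G\|\lesssim\sqrt n$. We obtain

$$[G]\lesssim\sqrt n,\qquad[S-I]\lesssim\min(1,\sqrt{k/n}\,\Theta),\qquad[S],[S^{-1}],[S^{1/2}]\lesssim1 .$$

Since $\|(S-R)^{-1}\|\le2$, we have $[(S-R)^{-1}]\lesssim\Theta^{14}$. The second expression in (8), together with $k/\sqrt n\le\sqrt k$, gives $[L]\lesssim\sqrt k\,\Theta^{21}$.

Finally $[\varrho]\lesssim(k^2/n)\Theta^7\le\Theta^7$. By the chain rule $[\chi]\lesssim\Theta^{14}$, so $[\chi L]\lesssim\sqrt k\,\Theta^{35}$. Apply part 5 of Lemma 4 with $v=S^{1/2}$. ∎

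### 4.3. Integration by parts

For a smooth compactly supported vector field $v$ on $\mathbb F^{n\times k}$, put $\delta v=\beta\langle G,v\rangle-\operatorname{div}v$. Then $\mathbb E\,\partial_vF=\mathbb E[F\,\delta v]$ for every $F$ that is smooth near the support of $v$.

For a finite family $v=(v_\alpha)$, put $\delta v=(\delta v_\alpha)$ and $|D^iv|^2=\sum_\alpha|D^iv_\alpha|^2$. Define

$$\|v\|_{j,p}=\sum_{i\le j}(\mathbb E|D^iv|^p)^{1/p}.$$

We use the following standard consequence of Meyer's inequalities for Hilbert-space-valued functions [Nu, Theorem 1.5.1 and Proposition 1.5.7]:

$$\|\delta v\|_{j-1,p}\le C_{j,p}\|v\|_{j,p}\qquad(j\ge1,\ 1<p<\infty). \tag{10}$$

The constant depends neither on the dimension of the Gaussian space nor on the size of the family. We need only $(j,p)=(1,2)$ and $(2,4)$.

Let $\nu$ be the image of the measure $\chi\,d\mathbb P$ under $X$. It is compactly supported and invariant under conjugation by $U(k)$. For $f\in C_c^\infty(\mathcal H_k)$ and Hermitian $H$, put

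$$\mathcal D_Hf(x)=\frac d{ds}\Big|_{s=0}f(e^{sH}xe^{sH}).$$

**Lemma 6.** *Let $f\in C_c^\infty(\mathcal H_k)$ with $|f|\le1$.*

1. *For Hermitian $H$, we have $\big|\int\mathcal D_Hf\,d\nu\big|\lesssim\sqrt k\,|H|$.*
2. *Let $H_\alpha$, $1\le\alpha\le\beta k^2$, be Hermitian, and suppose $|\sum z_\alpha H_\alpha|\le\kappa|z|$ for all real vectors $z$. Then*
$$\Big|\sum_\alpha\int\mathcal D_{H_\alpha}^2f\,d\nu\Big|\lesssim k^2\kappa^2 .$$

*Proof.* Let $F=f\circ X$. By Lemma 2, $(\mathcal D_Hf)\circ X=\partial_{\xi_H}F$ on $\mathcal O$. Hence

$$\int\mathcal D_Hf\,d\nu=\mathbb E[F\,\delta(\chi\xi_H)].$$

Part 1 follows from (10) and Lemmas 3 and 5.

For part 2, put

$$\xi_\alpha=\xi_{H_\alpha},\qquad Z_\alpha=\delta(\chi\xi_\alpha),\qquad v=\sum_\alpha Z_\alpha\xi_\alpha .$$

Both $Z_\alpha$ and $v$ are smooth with compact support in $\mathcal O$. Two integrations by parts give

$$\sum_\alpha\int\mathcal D_{H_\alpha}^2f\,d\nu=\sum_\alpha\mathbb E\big[\chi\,\partial_{\xi_\alpha}(\partial_{\xi_\alpha}F)\big]=\mathbb E\,\partial_vF=\mathbb E[F\,\delta v].$$

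There are $\beta k^2$ indices, and $|H_\alpha|\le\kappa$ for each. So (10) and Lemmas 3 and 5 give

$$\|Z\|_{1,4}\lesssim\|(\chi\xi_\alpha)_\alpha\|_{2,4}\lesssim k^{3/2}\kappa .$$

Now

$$\partial_ev=\sum_\alpha(\partial_eZ_\alpha)\xi_\alpha+\sum_\alpha Z_\alpha\,\partial_e\xi_\alpha,$$

and $\xi_H$ is linear in $H$. At a fixed point $G$, apply Lemma 5 to the constant matrices $\sum_\alpha Z_\alpha(G)H_\alpha$ and $\sum_\alpha\partial_eZ_\alpha(G)H_\alpha$. Their norms are at most $\kappa|Z(G)|$ and $\kappa|\partial_eZ(G)|$. This yields

$$|v|+|Dv|\lesssim\sqrt k\,\kappa\,\Theta^{35}(|Z|+|DZ|).$$

By Hölder's inequality and Lemma 3,

$$\|v\|_{1,2}\lesssim\sqrt k\,\kappa\,\|Z\|_{1,4}\lesssim k^2\kappa^2 .$$

A last application of (10) gives $\mathbb E|\delta v|\lesssim k^2\kappa^2$. ∎

## 5. Proof of Theorem A

Fix $f\in C_c^\infty(\mathcal H_k)$ with $|f|\le1$. For positive definite $T$ put

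$$\Phi(T)=\int f(T^{1/2}xT^{1/2})\,\nu(dx).$$

By the independence of $S$ and $X$, and by (9), it suffices to prove

$$|\mathbb E\,\Phi(S)-\Phi(I)|\lesssim k^2/n. \tag{11}$$

**Step 1: interpolation.** Write $u^{\rm h}=(u+u^*)/2$. Let $(e_\alpha)$ be the standard real orthonormal basis of $\mathbb F^{k\times k}$, and put $K_\alpha=(S^{1/2}e_\alpha)^{\rm h}$.

Let $h$ be a smooth Hermitian-valued function of $S$ such that $h$ and $h'$ have polynomial growth. Gaussian integration by parts gives

$$\mathbb E\langle S,h(S)\rangle=\frac1n\mathbb E\langle G,Gh(S)\rangle=\frac1{\beta n}\mathbb E\sum_e\big\langle e,\ eh(S)+Gh'(S)[\partial_eS]\big\rangle .$$

Here $\sum_e\langle e,eh\rangle=\beta n\operatorname{tr}h$ and $\partial_eS=\frac2n(G^*e)^{\rm h}$. The remaining sum does not depend on the orthonormal basis. Evaluate it in a basis consisting of the matrices $Ve_\alpha$ and of matrices annihilated by $V^*$. Since $G^*V=\sqrt n\,S^{1/2}$, we obtain the Stein–Haff identity

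$$\mathbb E\langle S-I,h(S)\rangle=\frac2{\beta n}\mathbb E\sum_\alpha\langle K_\alpha,h'(S)[K_\alpha]\rangle .$$

Let $S_t=(1-t)I+tS$ with $0<t<1$, and take $h(S)=(\nabla\Phi)(S_t)$. The growth condition holds because $S_t\ge(1-t)I$. Therefore

$$\frac d{dt}\mathbb E\,\Phi(S_t)=\frac{2t}{\beta n}\,\mathbb E\sum_\alpha\Phi''(S_t)[K_\alpha,K_\alpha]. \tag{12}$$

**Step 2: the Hessian.** Freeze $S$ and $t$. Put $g=S_t^{1/2}$ and $f_g(x)=f(gxg)$.

By the polar decomposition and the invariance of $\nu$, we have $\Phi(w^*w)=\int f(w^*xw)\,\nu(dx)$ for every invertible $w$. Taking $w=e^{sH}g$ gives

$$\Phi(ge^{2sH}g)=\int f_g(e^{sH}xe^{sH})\,\nu(dx).$$

Differentiate once and twice at $s=0$:

$$\Phi'(S_t)[2gHg]=\int\mathcal D_Hf_g\,d\nu,$$

$$\Phi''(S_t)[2gHg,2gHg]+\Phi'(S_t)[4gH^2g]=\int\mathcal D_H^2f_g\,d\nu .$$

Choose

$$H_\alpha=\tfrac12g^{-1}K_\alpha g^{-1}=\tfrac12\big(g^{-1}S^{1/2}e_\alpha g^{-1}\big)^{\rm h},\qquad\widetilde H=\sum_\alpha H_\alpha^2 .$$

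Then

$$\sum_\alpha\Phi''(S_t)[K_\alpha,K_\alpha]=\sum_\alpha\int\mathcal D_{H_\alpha}^2f_g\,d\nu-2\int\mathcal D_{\widetilde H}f_g\,d\nu. \tag{13}$$

Let $\kappa=\|g^{-1}S^{1/2}\|\,\|g^{-1}\|$. Then $|\sum z_\alpha H_\alpha|\le\kappa|z|$ for real $z$. Also $\sum_\alpha|e_\alpha y|^2=\sum_\alpha|e_\alpha^*y|^2=\beta k|y|^2$ for $y\in\mathbb F^k$. Hence

$$x^*\widetilde Hx=\sum_\alpha|H_\alpha x|^2\le\beta k\kappa^2|x|^2,$$

and so $|\widetilde H|\le\beta k^{3/2}\kappa^2$. By Lemma 6, both terms on the right of (13) are $O(k^2\kappa^2)$.

**Step 3: integration.** Since $tS\le S_t$, we have $t\|g^{-1}S^{1/2}\|^2\le1$. Thus

$$t\kappa^2\le\|S_t^{-1}\|\le1+\|S^{-1}\|.$$

By Lemma 3, the right side of (12) is $O(k^2/n)$, uniformly in $t\in(0,1)$. The function $t\mapsto\mathbb E\,\Phi(S_t)$ is continuous on $[0,1]$ by dominated convergence. This proves (11), and with it Theorem A. ∎

## 6. Proof of Theorem B

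All constants in this section are absolute. Put $\theta=\beta/2$ and $m=\lfloor k/2\rfloor$. Let $B$ be $n$ times the projection onto the first $m$ coordinates.

The corner $V^*BV$ is nonnegative of rank $m<k$. Its nonzero eigenvalues are those of $W_1=nV_1V_1^*$, where $V_1$ is an $m\times k$ block of a Haar matrix. Let $W_0=G_1G_1^*$, where $G_1$ is an $m\times k$ Gaussian matrix.

For a positive definite $m\times m$ matrix $W$, put

$$T(W)=\operatorname{tr}W/k-\log\det W .$$

Write $T_i=T(W_i)$. Let $\mathcal A_t$ be the set of nonnegative $k\times k$ matrices of rank exactly $m$ whose nonzero eigenvalues $w_i$ satisfy $\sum_i(w_i/k-\log w_i)\le t$. Then

$$\pi_kM_B(\mathcal A_t)=\mathbb P(T_1\le t).$$

We use the classical Wishart and matrix beta densities and the Bartlett decomposition; see [Fo, Chapter 3].

**Step 1: every invariant $M$ satisfies $\pi_kM(\mathcal A_t)\le\mathbb P(T_0\le t)$.**

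By the ergodic decomposition recalled in Section 1.1, it suffices to consider a matrix $Y$ of the form (1).

Suppose first that $\gamma_2>0$, or that at least $k$ of the $x_i$ are nonzero. Condition on everything except $Z$, or except $k$ of the corresponding vectors $g_i$. The determinant of $Y$ as a real-linear map is then a polynomial in the remaining variables, and its top-degree part is nonzero. So $Y$ is almost surely invertible, and $\mathcal A_t$ has probability $0$.

Otherwise $Y=bI+\sum_{i\le l}x_ig_ig_i^*$, with $l<k$ and all $x_i\ne0$. If $b\ne0$, the determinant has a nonzero constant term, and again $Y$ is almost surely invertible. If $b=0$, then $Y$ has rank $l$, and the signs of its nonzero eigenvalues are those of the $x_i$.

So the only case left is $b=0$, $l=m$ and $x=\operatorname{diag}(x_i)>0$. The nonzero eigenvalues of $Y$ are then distributed as those of $x^{1/2}W_0x^{1/2}$.

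The measure $\omega(dW)=(\det W)^{-\theta(m-1)-1}dW$ on the positive cone is invariant under congruence. The density of $W_0$ with respect to $\omega$ is proportional to $e^{-\theta kT(W)}$. The compact set $\mathcal C=\{T\le t\}$ is a superlevel set of this density. So it has maximal probability among all sets of the same $\omega$-measure. In particular,

$$\mathbb P(W_0\in x^{-1/2}\mathcal Cx^{-1/2})\le\mathbb P(W_0\in\mathcal C),$$

which is the claim.

Consequently, for every invariant $M$,

$$d_{\rm TV}(\pi_kM_B,\pi_kM)\ge\sigma:=\sup_t\big(\mathbb P(T_1\le t)-\mathbb P(T_0\le t)\big). \tag{14}$$

**Step 2: means and fluctuations.**

The polar decomposition of an $m\times n$ Gaussian matrix $G_2$ gives a coupling $W_0=\Sigma^{1/2}W_1\Sigma^{1/2}$, where $\Sigma=G_2G_2^*/n$ is independent of $W_1$. Since $\mathbb E\Sigma=I$,

$$\mathbb E[T_0\mid W_1]=T_1+\eta,\qquad\eta=-\mathbb E\log\det\Sigma=\sum_{j=0}^{m-1}\big(\log(\theta n)-\psi(\theta(n-j))\big). \tag{15}$$

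Here $\psi$ is the digamma function. From $\frac1{2x}\le\log x-\psi(x)\le\frac1x$ and $j\le n/2$, the $j$-th summand is of order $(j+1)/n$. So $\eta\asymp k^2/n$.

The variable $\theta\operatorname{tr}W_0$ is Gamma distributed with shape $\theta km$. Up to an additive constant, $\log\det W_0$ is a sum of logarithms of $m$ independent Gamma variables with shapes $\theta(k-j)\ge k/4$. Hence the second and fourth cumulants of $\operatorname{tr}W_0/k$ and of $\log\det W_0$ are bounded. By (15) and Jensen's inequality,

$$\mathbb E(T_1-\mathbb ET_1)^4\le\mathbb E(T_0-\mathbb ET_0)^4\le C. \tag{16}$$

Take $t$ midway between the two means. Chebyshev's inequality gives

$$\sigma\ge1-Cn^2/k^4. \tag{17}$$

**Step 3: relative entropy when $k^2\le n$.**

Let $p_i$ be the density of $W_i$. Put $q=\theta(n-k-m+1)-1$. On $0<W<nI$,

$$\frac{p_1}{p_0}(W)=\det(I-W/n)^q\,e^{\theta\operatorname{tr}W}\prod_{j=0}^{m-1}\frac{\Gamma(\theta(n-j))}{\Gamma(\theta(n-k-j))\,(\theta n)^{\theta k}} .$$

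We have $\mathbb E\operatorname{tr}W_1=km$. Differentiating the matrix beta integral in its second parameter gives

$$\mathbb E\log\det(I-W_1/n)=\sum_{j=0}^{m-1}\big(\psi(\theta(n-k-j))-\psi(\theta(n-j))\big).$$

Therefore, with $x=\theta(n-y)$,

$$\int p_1\log\frac{p_1}{p_0}=\theta\sum_{j=0}^{m-1}\int_j^{j+k}\big(\psi(x)-\log(\theta n)+1-q\psi'(x)\big)\,dy .$$

In this range $y\le3k/2\le3n/4$. The standard expansions of $\psi$ and $\psi'$ give, uniformly,

$$\psi(x)-\log(\theta n)=-\frac yn-\frac1{2\theta n}+O\Big(\frac{k^2}{n^2}\Big),$$

$$1-q\psi'(x)=\frac{k+m-1-y}n+\frac1{2\theta n}+O\Big(\frac{k^2}{n^2}\Big).$$

The main terms cancel, because

$$\sum_{j=0}^{m-1}\int_j^{j+k}(k+m-1-2y)\,dy=k\sum_{j=0}^{m-1}(m-1-2j)=0 .$$

Thus

$$\int(\sqrt{p_1}-\sqrt{p_0})^2\le\int p_1\log\frac{p_1}{p_0}\le C\frac{k^4}{n^2}\le C'\eta^2. \tag{18}$$

For the real case, compare the entropy computation in [JM].

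**Step 4: truncation.**

Still assume $k^2\le n$, so that $\eta$ is bounded. Let $\tau=T-\mathbb ET_0$, and let $\tau_K$ be $\tau$ clipped to $[-K,K]$. By (16), $\tau$ has bounded fourth moment under both $p_0$ and $p_1$. Also $|\tau-\tau_K|\le\tau^2/K$. By the Cauchy–Schwarz inequality and (18),

$$\Big|\int(\tau-\tau_K)(p_0-p_1)\Big|\le\Big(\int(\sqrt{p_0}-\sqrt{p_1})^2\Big)^{1/2}\Big(\frac2{K^2}\int\tau^4(p_0+p_1)\Big)^{1/2}\le\frac{C\eta}K .$$

On the other hand, $\int\tau\,(p_0-p_1)=\eta$ by (15). So for a large absolute constant $K$,

$$\frac\eta2\le\int\tau_K\,(p_0-p_1)=\int_{-K}^K\big(\mathbb P(\tau(W_1)\le s)-\mathbb P(\tau(W_0)\le s)\big)\,ds\le2K\sigma .$$

Hence $\sigma\ge ck^2/n$ when $k^2\le n$.

If $k^2>n$, apply this with $k_0=\lfloor\sqrt n\rfloor\ge2$ in place of $k$. Passing to a smaller corner cannot increase total variation, so we get a positive absolute lower bound. Combining these bounds with (14) and (17), and choosing the better of the two matrices $B$, proves Theorem B. ∎

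## 7. Consequences

**Proof of Corollary C.** The lower bounds are Theorem B.

For the upper bound, the set of pairs $(B,a)$ satisfying (2) and (3) is closed and has nonempty compact sections. So $a=a(B)$ can be chosen Borel measurable. An invariant law $\mu$ equals $\int M_B\,\mu(dB)$. Take $M=\int\mathsf E_{B,a(B)}\,\mu(dB)$ and use the convexity of $d_{\rm TV}$. ∎

Theorem A also contains the convergence criterion of [OV], and extends it to several matrices.

**Corollary D.** *Let $\mathbb F=\mathbb C$, and let $B^{(n)}$ be $d$-tuples of $n\times n$ Hermitian matrices. The measures $\pi_kM_{B^{(n)}}$ converge weakly to probability measures for every $k$ if and only if*

$$\lim_{n\to\infty}n^{-p}\operatorname{tr}\big(B^{(n)}_{j_1}\cdots B^{(n)}_{j_p}\big)\quad\text{exists for all }p\ge1\text{ and all }j_1,\dots,j_p. \tag{19}$$

*The limit measure on $\mathcal H_\infty$ is then ergodic.*

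For $d=1$, condition (19) is an elementary reformulation of the conditions of [OV]; see [AN, §2].

*Proof.* Fix $k$ and suppress $n$ from the notation. By Theorem A we may replace the corner by

$$Y_j=a_jI+G^*x_jG,\qquad x_j=(B_j-a_jI)/n.$$

The entries of $Y$ are polynomials of degree at most two in Gaussian variables. For such vectors, tightness implies bounded second moments, by hypercontractivity and the Paley–Zygmund inequality. Bounded second moments in turn give a uniform exponential moment. So weak convergence is equivalent to convergence of all joint cumulants.

The means are $\mathbb EY_j=m_jI$. By Wick's formula, the cumulants of order $p\ge2$ are fixed linear combinations of the traces $\operatorname{tr}(x_{j_1}\cdots x_{j_p})$. When $k\ge p$, this trace is itself the joint cumulant of $(Y_{j_1})_{12},(Y_{j_2})_{23},\dots,(Y_{j_p})_{p1}$.

Under either hypothesis $m_j$ is bounded. So is $|B_j-m_jI|/n$, because it is at most $\min(|x_j|,|B_j|/n)$. By (3), $a_j$ is bounded for each fixed $k$. Hence $|x_j|$ is bounded and

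$$|x_j-B_j/n|=|a_j|/\sqrt n\to0 .$$

For $p\ge2$, the traces $\operatorname{tr}(x_{j_1}\cdots x_{j_p})$ therefore differ from those in (19) by $o(1)$. This proves the equivalence.

Diagonal blocks of $Y$ on disjoint index sets are independent, and this passes to the limit. Any invariant event can be approximated by an event depending on one finite diagonal block. After a permutation of indices, it is approximated equally well by an event depending on a disjoint block. So it is independent of itself, and the limit is ergodic. ∎

Finally, take $\mathbb F=\mathbb C$, $k=1$, and one Hermitian matrix. Then $\pi_1M_B$ has as its density the B-spline whose knots are the eigenvalues of $B$, by an observation of Okounkov [OV, Proposition 8.2]. Theorem A gives the following uniform form of the Curry–Schoenberg limit theorem [CS].

**Corollary E.** *Let $n\ge3$, and let $\lambda_1,\dots,\lambda_n$ be real knots, not all equal. There is a real $a$ such that the B-spline of integral one with these knots is within $C/n$ in $L^1(\mathbb R)$ of the Pólya frequency function with Fourier transform*

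$$e^{iat}\prod_{j=1}^n\Big(1-\frac{it(\lambda_j-a)}n\Big)^{-1}.$$

*The constant $C$ is absolute.*
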